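\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\R}{\mathcal{R}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The range of the basic reproduction ratio for periodic reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
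\maketitle

\begin{abstract}
We determine the interval of values taken by the basic reproduction ratio of a periodic reaction-diffusion system, in space dimension at least two, when the reaction terms are fixed and the diffusion coefficients are arbitrary. We first show that isotropic diffusion approximates every doubly stochastic redistribution among finitely many sets. We then prove that the supremum and the infimum of the growth bound are given exactly by weighted power means, of order $p\geq1$ and $p\leq1$ respectively, of the solutions of the system without diffusion. For autonomous systems, time-independent diffusion already yields the whole interval. The formula for the supremum does not need cooperativity, and gives a necessary and sufficient condition for heterogeneous diffusion to be able to cause a Turing instability. We finish with explicit formulas for a vector-host model.
\end{abstract}

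\section{Introduction}

The basic reproduction ratio $\R$ decides whether an infection can invade a population, and a central task of spatial epidemiology is to understand how it responds to the movement of individuals. In a periodic environment, $\R$ is the spectral radius of a next generation operator, and $\R-1$ has the sign of the growth bound of the linearized system (see \cite{BG,WZ,Th}).

The prototype is the scalar equation $u_t=D\Delta u+(\beta(x)-\gamma(x))u$ with the Neumann condition on a smooth bounded domain $\Omega\subset\Real^N$. Allen, Bolker, Lou and Nevai \cite{ABLN} proved that $\R$ decreases from $\max\beta/\gamma$ to $\int\beta/\int\gamma$ as $D$ increases from zero to infinity. By the variational formula, these two numbers also bound $\R$ when $D\Delta$ is replaced by any operator $\nabla\cdot(a(x)\nabla)$. Here the two limits describe everything that diffusion can do.

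The limits were later computed for periodic scalar equations by Peng and Zhao \cite{PZ}, and for autonomous systems by Magal, Webb and Wu \cite{MWW} and Chen and Shi \cite{CS}. Zhang and Zhao \cite{ZZ} treated general periodic cooperative systems
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=\nabla\cdot(a_i(x,t)\nabla u_i)+\sum_{j=1}^nm_{ij}(x,t)u_j,&x\in\Omega,\\
\nu\cdot a_i(x,t)\nabla u_i=0,&x\in\partial\Omega,
\end{cases}
\qquad 1\leq i\leq n.
\end{equation}
They showed that $\R$ tends to the largest local ratio when the $a_i$ are scaled down, and to the ratio of the spatially averaged system when they are scaled up.

With seasonality or several compartments, however, the two limits no longer bound $\R$. The dependence on diffusion need not be monotone \cite{HMP}, and movement can produce growth although every site is a sink. For a single population, the threshold for this dispersal-induced growth was found by Katriel \cite{Ka}, Liu and Lou \cite{LL} and Bena\"im, Lobry, Sari and Strickler \cite{BLSS}, with the period of the environment allowed to vary. For systems, amplification by dispersal was exhibited in \cite{CZZ}, and Girardin and Mazari-Fouquer \cite{GM} obtained estimates, asymptotics and optimization results for the principal eigenvalue. To our knowledge, these works leave open how large and how small movement can make $\R$ for given reaction terms.

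We answer this question for $N\geq2$, letting the $a_i$ range over the class of coefficients admitted in \cite{ZZ}. Let $T$ be the period and $\mu_p$ the logarithmic norm of a matrix in $\ell^p$. For a fully coupled system, the supremum of the growth bound of \eqref{sys} is
\begin{equation}\label{main}
\inf_{1<p<\infty}\ \inf_{\psi}\ \frac1T\int_0^T\max_{x\in\oOmega}\mu_p\big(M^\psi(x,t)\big)\D t,
\qquad M^\psi:=\diag\psi'+\big(e^{\psi_i-\psi_j}m_{ij}\big)_{n\times n},
\end{equation}
where $\psi$ runs over the $T$-periodic functions in $C^1(\Real,\Real^n)$. In other words, the best bound valid for all diffusion coefficients is the one obtained from the functionals $\sum_iw_i(t)\int_\Omega|u_i|^p\D x$. For cooperative systems, the infimum is obtained in the same way from power means of order $p\leq1$, including the geometric mean. These two results give the end points of the range of $\R$. Every value between them is taken by smooth isotropic diffusion, which can be chosen independent of time if the $m_{ij}$ are. The coefficients that we construct have high contrast and differ between compartments. We do not claim that the end points are attained, and we show that the result fails for $N=1$.

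The easy half of \eqref{main}, that a weighted $\ell^p$ logarithmic norm bounds the growth, is essentially the criterion of Aminzare and Sontag \cite{AS} for the absence of diffusion-induced instability. The lower bound of order zero goes back to the method of Donsker and Varadhan \cite{DV}. Our contribution is the converse. Since \eqref{main} needs no sign condition, it also characterizes the linear kinetics that heterogeneous diffusion can destabilize. This class is strictly larger than the one for constant diffusion rates, which is studied in \cite{Cr,VC,LZ}.

The proof has two parts. First we realize doubly stochastic operators as limits of diffusion. This uses high-contrast media, in the spirit of Camar-Eddine and Seppecher \cite{CES}, and countercurrent exchange. That iterated conditional expectations can imitate a rearrangement is known (see \cite{CG}). Next, if no diffusion reaches a given growth rate, a separation argument produces a Lyapunov functional $\sum_i\int h_i(t,u_i)\D x$ with convex $h_i$, and a fixed point of the dilations turns it into a power mean. The outcome has analogues in the exactness of diagonal scaling for time-varying uncertainty \cite{Sh} and in the role of $\ell^p$ norms in catalytic majorization \cite{AN}, although we use neither result.

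Section \ref{sec:pre} introduces the power means and the bounds they provide, and Section \ref{sec:lim} constructs the limits of diffusion operators. We prove in Section \ref{sec:eig} that the bounds are sharp, and treat autonomous systems in Section \ref{sec:aut}. The range of $\R$ is derived in Section \ref{sec:R0}. Section \ref{sec:app} contains applications to a vector-host model and to Turing instability.

\section{Preliminaries}\label{sec:pre}

Let $\Omega\subset\Real^N$, $N\geq2$, be a bounded domain with smooth boundary. After a dilation we may assume that $|\Omega|=1$. Let $M=(m_{ij})$ be a continuous real $n\times n$ matrix function on $\oOmega\times\Real$, $T$-periodic in $t$. The following assumptions are used only where stated.
\begin{itemize}
\item[(M)] $M$ is cooperative, that is, $m_{ij}\geq0$ for $i\neq j$.
\item[(C)] $M$ is fully coupled, that is, $n=1$ or the matrix $(\max|m_{ij}|)$ is irreducible.
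\end{itemize}

Let $\cA$ be the set of tuples $a=(a_1,\dots,a_n)$ of bounded, measurable, $T$-periodic, symmetric and uniformly positive definite $N\times N$ matrix functions. Let $\cA_1\subset\cA$ consist of the tuples of positive scalar functions in $C^\infty(\oOmega\times\Real)$, and let $\cA_0\subset\cA_1$ consist of those independent of $t$.

We work in $X=L^2(\Omega,\Real^n)$, and operator norms refer to $L^2$. Vector inequalities are componentwise, $v\gg0$ means that all $v_i>0$, and $\one=(1,\dots,1)$. Let $U_a(t,s)$ be the evolution family of weak solutions of \eqref{sys}. It maps $X$ into $L^\infty$ for $t>s$ (see \cite[Chapter III]{LSU} for the linear theory). Its growth bound is
$$
\Lambda(a)=\Lambda(a,M):=\frac1T\ln r(U_a(T,0)),
$$
where $r$ is the spectral radius. Under (M), the principal eigenvalue of \eqref{sys} is $-\Lambda(a)$. Let $G_x(t,s)$ be the evolution matrix of $v'=M(x,t)v$, and put $[G(t,s)u](x)=G_x(t,s)u(x)$.

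An operator $P$ on $L^2(\Omega)$ is \emph{doubly stochastic} if it is positive and preserves constants and integrals. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_\Omega h(Pf)\D x\leq\int_\Omega h(f)\D x\quad\text{for convex }h.
\end{equation}
Let $S_a(t,s)$ be the evolution family for $M=0$. It acts on each component by a doubly stochastic operator. Hence the Dyson series, obtained by iterating
\begin{equation}\label{duhamel}
U_a(t,s)=S_a(t,s)+\int_s^tS_a(t,\tau)M(\cdot,\tau)U_a(\tau,s)\D\tau,
\end{equation}
converges in norm uniformly in $a$, and $\|U_a(t,s)-S_a(t,s)\|\leq e^{C(t-s)}-1$ with $C$ independent of $a$. We shall often use that the spectral radius is norm continuous on compact operators (see \cite[Section IV.3]{Kato}).

\begin{lemma}\label{lem:cont}
For $t>s$, the operator $U_a(t,s)$ is compact. If $a^j\to a$ almost everywhere, with common upper and lower ellipticity bounds, then $U_{a^j}(t,s)\to U_a(t,s)$ in norm.
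\end{lemma}

\begin{proof}
Let $\phi^j\rightharpoonup\phi$ in $X$, $u^j=U_{a^j}(\cdot,s)\phi^j$ and $u=U_a(\cdot,s)\phi$. Both statements follow if $u^j(t)\to u(t)$ strongly along a subsequence. By the energy estimate, the Aubin--Lions lemma and uniqueness, $u^j\to u$ in $L^2(s,t;X)$. So $u^j(\tau)\to u(\tau)$ for some $\tau\in(s,t)$ along a subsequence. The energy estimate for $u^j-u$ and dominated convergence give
$$
\|u^j(t)-u(t)\|^2\leq C\|u^j(\tau)-u(\tau)\|^2+C\sum_i\int_\tau^t\!\!\int_\Omega|(a^j_i-a_i)\nabla u_i|^2\to0.\qedhere
$$
\end{proof}

By a partition we mean a finite measurable partition of $\Omega$, with null sets discarded. For a partition $\cP$, let $E_\cP$ be the operator that replaces a function by its average on each cell. A \emph{transfer operator} is a doubly stochastic operator $P$ such that $P=E_{\cP'}PE_\cP$ for some partitions $\cP,\cP'$. Products of transfer operators are transfer operators. We recall two classical results. The second is the coupling characterization of the convex orders, for finitely supported distributions.

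\begin{lemma}[\cite{DWW}]\label{lem:DWW}
Let $g$ be an integrable $\Real^d$-valued function on a measurable set $A\subset\Omega$, and let $\pi_1,\dots,\pi_m\geq0$ be measurable with sum one. Then $A$ is a disjoint union of measurable sets $A_l$ with $\int_{A_l}g\D x=\int_A\pi_lg\D x$ for $1\leq l\leq m$.
\end{lemma}

\begin{lemma}[{\cite{St}, \cite[Theorems 3.A.4 and 4.A.5]{SS}}]\label{lem:order}
Let $f,g$ be simple functions on $\Omega$. If $\int h(g)\leq\int h(f)$ for all convex $h$, then $Pf=g$ for some transfer operator $P$. If the inequality holds for all convex nonincreasing $h$, then $Pf\leq g$ for some transfer operator $P$.
\end{lemma}

We now introduce the power means. Let $Z=L^\infty(\Omega,\Real^n)\setminus\{0\}$, and let $Z_+$ be the set of $u\in Z$ with $u\geq c\one$ for some $c>0$. A \emph{weight} is a nonzero vector $w\geq0$. An \emph{upper mean} of order $p\in[1,\infty]$ is a functional on $Z$ of the form
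\begin{equation}\label{mean}
\fm(u)=\Big(\sum_iw_i\int_\Omega|u_i|^p\D x\Big)^{1/p},
\end{equation}
or $\fm(u)=\max_iw_i\|u_i\|_\infty$ if $p=\infty$. A \emph{lower mean} of order $p\in[-\infty,1]$ is a functional on $Z_+$, given by \eqref{mean} if $p\neq0,-\infty$, and otherwise by
\begin{align*}
\fm(u)&=c\exp\Big(\sum_iw_i\int_\Omega\ln u_i\D x\Big),\quad c>0,\ \sum_iw_i=1,&&\text{if }p=0,\\
\fm(u)&=\sup\{c\geq0:u\geq cw\text{ a.e.}\},&&\text{if }p=-\infty.
\end{align*}

\begin{definition}\label{def:rate}
A number $\lambda$ is an upper rate of $M$ if there is a $T$-periodic family $(\fm_t)_{t\in\Real}$ of upper means of a common order such that
$$
\fm_t(G(t,s)u)\leq e^{\lambda(t-s)}\fm_s(u),\quad\forall s<t,\ u\in Z.
$$
Under {\rm(M)}, $\lambda$ is a lower rate if the reverse inequality holds on $Z_+$ for a $T$-periodic family of lower means of a common order. We write $\Lambda^+(M)$ for the infimum of the upper rates and $\Lambda^-(M)$ for the supremum of the lower rates.
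\end{definition}

No regularity in $t$ is required, and only the ordinary differential equations $v'=M(x,t)v$ are involved. Replacing $M$ by $M-\lambda I$ lowers all rates and all $\Lambda(a)$ by $\lambda$, so we may take $\lambda=0$ in proofs. Let $|\cdot|_p$ denote the $\ell^p$ norm and the induced matrix norm, so that $\mu_p(A)=\lim_{\tau\to0^+}(|I+\tau A|_p-1)/\tau$.

\begin{lemma}\label{lem:formula}
Assume that {\rm(C)} holds. Then any family realizing an upper rate has weights $w(t)\gg0$, and $\Lambda^+(M)$ equals \eqref{main}. Moreover, every $\lambda>\Lambda^+(M)$ is an upper rate of some order $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Let $(\fm_t)$ realize the upper rate $0$. Put $d_i=w_i^{1/p}$, or $d_i=w_i$ if $p=\infty$, and $D=\diag d$. Taking $u=v1_B$, with balls $B$ shrinking to $x$, we get
\begin{equation}\label{local}
|D(t)G_x(t,s)v|_p\leq|D(s)v|_p,\quad\forall s<t,\ x\in\oOmega,\ v\in\Real^n.
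\end{equation}
In particular, $d_i(t)|G_x(t,s)_{ij}|\leq d_j(s)$. The case $j=i$ shows that $e^{-Ct}d_i(t)$ is nonincreasing for some $C$. By periodicity, $d_i$ either vanishes identically or lies between two positive constants. If $m_{ij}\not\equiv0$, then $G_x(t,s)_{ij}\neq0$ for some $x$ and $s<t$, so $d_i>0$ implies $d_j>0$. By (C), all $d_i$ are positive.

Let $\psi_i=\ln d_i$. It is bounded, and differentiable almost everywhere because $\psi_i-Ct$ is monotone. Where $\psi$ is differentiable,
$$
D(t+\tau)G_x(t+\tau,t)D(t)^{-1}=I+\tau M^\psi(x,t)+o(\tau),
$$
so $\max_x\mu_p(M^\psi(x,t))\leq0$ by \eqref{local}. At such points the mollifications $\psi^\epsilon$ and their derivatives converge to $\psi$ and $\psi'$. Since $\psi^\epsilon$ is bounded and $(\psi^\epsilon_i)'\leq C$, the subadditivity of $\mu_p$ bounds $\mu_p(M^{\psi^\epsilon})$ from above uniformly. Fatou's lemma yields
$$
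\limsup_{\epsilon\to0}\int_0^T\max_x\mu_p(M^{\psi^\epsilon}(x,t))\D t\leq0.
$$
The orders $1$ and $\infty$ can be replaced by nearby orders $q\in(1,\infty)$ with arbitrarily small loss, since $\mu_q\leq q^{-1}\mu_1+(1-q^{-1})\mu_\infty$ by interpolation. Thus \eqref{main} does not exceed $\Lambda^+(M)$.

Conversely, fix $p$ and $\psi$ in \eqref{main}, and let $\lambda$ be the average of the integrand $g(t)$. Adding the periodic function $\int_0^t(\lambda-g)$ to each $\psi_i$ makes the integrand equal to $\lambda$. Then the weights $e^{p\psi_i(t)}$ realize the upper rate $\lambda$, and hence every larger one.
\end{proof}

\begin{lemma}\label{lem:easy}
For every $a\in\cA$, we have $\Lambda(a)\leq\Lambda^+(M)$ under {\rm(C)}, and $\Lambda(a)\geq\Lambda^-(M)$ under {\rm(M)}.
\end{lemma}

\begin{proof}
Let $U=U_a(T,0)$, $t_k=kT/K$ and $W_k=S_a(t_{k+1},t_k)G(t_{k+1},t_k)$. For $\phi\in X$, the orbit $u(t)=U_a(t,0)\phi$, $0\leq t\leq T$, is compact. By \eqref{duhamel} and strong continuity, $u(t_{k+1})-W_ku(t_k)=o(1/K)$ uniformly in $k$. Summing the errors gives $\phi^K:=W_{K-1}\cdots W_0\phi\to U\phi$ in $X$, and almost everywhere along a subsequence.

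Let $0$ be an upper rate and $\phi\in Z$. By \eqref{jensen}, $S_a$ does not increase upper means, so $\fm_0(\phi^K)\leq\fm_0(\phi)$. In the limit, $\fm_0(U\phi)\leq\fm_0(\phi)$. Now $\fm_0$ is a norm by Lemma \ref{lem:formula}, and the eigenfunctions of $U$ for nonzero eigenvalues are bounded. Considering their real and imaginary parts, we obtain $r(U)\leq1$.

Let $0$ be a lower rate and $\phi\in Z_+$. The functions $\ln r$ and $r^p/p$, $p\leq1$, are concave, so $S_a$ does not decrease lower means. The $\phi^K$ stay between two positive constants, and passing to the limit gives $\fm_0(U\phi)\geq\fm_0(\phi)$. Thus $0<\fm_0(\one)\leq\fm_0(U^k\one)\leq C\|U^k\one\|$ for all $k$, and $r(U)\geq1$.
\end{proof}

\section{Limits of diffusion operators}\label{sec:lim}

The construction in this section is the only place where $N\geq2$ is needed. For a measurable function $b(x)$ lying between two positive constants, let $L_b$ be the self-adjoint operator with form $\int b|\nabla u|^2$ on $H^1(\Omega)$. For a partition $\cP=(A_1,\dots,A_m)$ and numbers $c_1,\dots,c_{m-1}\geq0$, define the \emph{chain operator} $L$ on the range of $E_\cP$ by
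$$
\int_\Omega(Ly)z\D x=\sum_{l=1}^{m-1}c_l(y_{l+1}-y_l)(z_{l+1}-z_l),
$$
where $y_l$ is the value of $y$ on $A_l$.

\begin{lemma}\label{lem:chain}
For every chain operator there are functions $b^j$ such that $e^{-tL_{b^j}}\to e^{-tL}E_\cP$ in norm for each $t>0$.
\end{lemma}

\begin{proof}
By the continuous functional calculus, it suffices to show that $(I+L)^{-1}E_\cP$ is a norm limit of operators $(I+L_b)^{-1}$. The former depends continuously on the $c_l$ and, with respect to convergence in measure, on the $A_l$. So we may assume that $c_l>0$ and restrict ourselves to a dense set of partitions.

{\it Step 1.} We may assume that $A_l=D_l\setminus\overline{D_{l-1}}$, where $\emptyset=D_0$, $D_1\Subset\cdots\Subset D_m=\Omega$ are smooth domains and each $A_l$ is connected.

By the density and Vitali theorems, there are finitely many disjoint closed balls in $\Omega$, labelled by $1,\dots,m$, such that those with label $l$ approximate $A_l$ in measure. Take concentric balls $D_1^0\Subset\cdots\Subset D_{m-1}^0\Subset D_m^0=\Omega$. Since $N\geq2$, their shells are connected, and a compactly supported diffeomorphism of $\Omega$ can move finitely many distinct points to any prescribed distinct positions. First shrinking the labelled balls and then moving their centres, we find such a diffeomorphism $\Phi$ that sends each ball with label $l$ into the $l$-th shell. The shells of $D_l=\Phi^{-1}(D_l^0)$ approximate $\cP$.

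{\it Step 2.} For $l<m$, let $\delta_l$ be the distance to $D_l$ and $\Sigma_l=\{0<\delta_l<\epsilon\}$. Put $b^\epsilon=\epsilon c_l/|\partial D_l|$ on $\Sigma_l$ and $b^\epsilon=1/\epsilon$ elsewhere. Let $f^\epsilon\rightharpoonup f$ in $L^2$ along a sequence $\epsilon\to0$, and $u^\epsilon=(I+L_{b^\epsilon})^{-1}f^\epsilon$. As the limit operator is compact, it is enough to prove that $u^\epsilon\to(I+L)^{-1}E_\cP f$ strongly along a subsequence.

Let $A_l^\epsilon$ be $A_l$ with the closed layers removed. The energy estimate gives
$$
\|u^\epsilon\|\leq C,\qquad\int_{A_l^\epsilon}|\nabla u^\epsilon|^2\leq C\epsilon,\qquad\int_{\Sigma_l}|\nabla u^\epsilon|^2\leq C/\epsilon.
$$
The $A_l^\epsilon$ are small smooth deformations of the connected sets $A_l$, so their Poincar\'e and trace constants are bounded. Along a subsequence, $u^\epsilon$ therefore tends to a constant $y_l$, in the $L^2$ sense, on $A_l^\epsilon$ and on $\partial A_l^\epsilon$. Also
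$$
\int_{\Sigma_l}|u^\epsilon|^2\leq C\epsilon\int_{\partial D_l}|u^\epsilon|^2+C\epsilon^2\int_{\Sigma_l}|\nabla u^\epsilon|^2\leq C\epsilon.
$$
Thus $u^\epsilon\to y=\sum_ly_l1_{A_l}$ strongly. Given $z=\sum_lz_l1_{A_l}$, test the equation with the function equal to $z_l$ on $A_l^\epsilon$ and to $z_l+(z_{l+1}-z_l)\delta_l/\epsilon$ on $\Sigma_l$. The gradient term is
$$
\sum_l\frac{c_l(z_{l+1}-z_l)}{|\partial D_l|}\int_{\Sigma_l}\nabla u^\epsilon\cdot\nabla\delta_l\D x.
$$
In normal coordinates the Jacobian is $1+O(\epsilon)$, and $\int_{\Sigma_l}|\nabla u^\epsilon|\leq C$. Hence the last integral tends to $|\partial D_l|(y_{l+1}-y_l)$. This shows that $(I+L)y=E_\cP f$.
\end{proof}

Let $\cS$ be the norm closure of the set of finite products of operators $e^{-L_b}$. It is closed under multiplication, and it contains every $E_\cP$ by Lemma \ref{lem:chain} with $c_l=0$.

\begin{lemma}\label{lem:transfer}
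Every transfer operator belongs to $\cS$.
\end{lemma}

\begin{proof}
{\it Step 1.} If the cells of $\cP$ have equal measure and $\Pi$ permutes the values on the cells, then $\Pi E_\cP\in\cS$.

It suffices to treat the transposition of two cells $A$ and $B$. Divide them into parts $A_1,\dots,A_m$ and $B_1,\dots,B_m$ of equal measure. Let $E_{kl}$ be the averaging operator of the refined partition with $A_k$ and $B_l$ merged. Apply $E_\cP$, then all $E_{kl}$ in lexicographic order, and then $E_\cP$ again. Call the product $P_m\in\cS$.

Start from $1_A$, and let $z_{k,l}$ be the value on $A_k\cup B_l$ just after $E_{kl}$ is applied. Then
$$
z_{k,l}=\tfrac12(z_{k,l-1}+z_{k-1,l}),\qquad z_{k,0}=1,\quad z_{0,l}=0.
$$
So the value $z_{k,m}$ left on $A_k$ is the probability of at least $m$ heads in $m+k-1$ tosses of a fair coin. For each $\eta>0$, it tends to zero uniformly in $k\leq(1-\eta)m$ as $m\to\infty$. By conservation of mass, $P_m1_A\to1_B$. Since $P_m$ fixes $1_{A\cup B}$ and the indicators of the other cells, Step 1 follows.

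{\it Step 2.} Let $P=E_{\cP'}PE_\cP$ be a transfer operator, with $\cP=(A_\alpha)$ and $\cP'=(B_\beta)$. It is determined by the numbers $\pi_{\alpha\beta}=\int_{B_\beta}P1_{A_\alpha}\geq0$, whose row and column sums are $|A_\alpha|$ and $|B_\beta|$. Divide $A_\alpha$ into sets $A_{\alpha\beta}$, and $B_\beta$ into sets $B_{\alpha\beta}$, of measure $\pi_{\alpha\beta}$. Take a partition $\cP_q$ into $q$ cells of equal measure, all but $O(1)$ of which lie in a single set of the common refinement of these two divisions. Both $A_{\alpha\beta}$ and $B_{\alpha\beta}$ contain $q\pi_{\alpha\beta}+O(1)$ cells. Hence some permutation $\Pi_q$ carries all but $O(1)$ cells of each $A_{\alpha\beta}$ into $B_{\alpha\beta}$. Then $E_{\cP'}\Pi_qE_{\cP_q}E_\cP\to P$ as $q\to\infty$.
\end{proof}

\begin{proposition}\label{prop:pulse}
Let $0=t_0<\cdots<t_K=T$ and $G_k=G(t_{k+1},t_k)$. Let $P_0,\dots,P_{K-1}$ be operators on $X$ that act on each component by a transfer operator, which may depend on the component. Then $G_{K-1}P_{K-1}\cdots G_0P_0$ is a norm limit of operators $U_a(T,0)$ with $a\in\cA_1$.
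\end{proposition}

\begin{proof}
Fix a small $\tau>0$. A factor $e^{-L_b}$ is produced in an arbitrarily short time by a large multiple of $b$. By Lemma \ref{lem:transfer}, we can thus choose scalar coefficients on $[t_k,t_k+\tau]$ with $\|S_a(t_k+\tau,t_k)-P_k\|\leq\tau$. Then $U_a(t_k+\tau,t_k)=P_k+O(\tau)$. On $[t_k+\tau,t_{k+1}]$ take $a_i=\epsilon$. By the Dyson series, $U_a(t_{k+1},t_k+\tau)\to G(t_{k+1},t_k+\tau)$ strongly as $\epsilon\to0$. Since $P_k$ has finite rank, $U_a(t_{k+1},t_k)=G_kP_k+O(\tau)$ in norm for small $\epsilon$. Finally, extend $a$ periodically, mollify it, and use Lemma \ref{lem:cont}.
\end{proof}

\section{The principal eigenvalue}\label{sec:eig}

Here we prove that the bounds of Lemma \ref{lem:easy} are sharp. We treat two cases in parallel.
\begin{itemize}
\item[(U)] $\sup_{\cA_1}\Lambda(a)<0$. In this case $J=\Real$, a \emph{state} is an element of $Z$, and $\cC$ is the cone of even convex functions $J\to\Real$ vanishing at zero.
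\item[(L)] (M) holds and $\inf_{\cA_1}\Lambda(a)>0$. In this case $J=(0,\infty)$, a \emph{state} is an element of $Z_+$, and $\cC$ is the cone of convex nonincreasing functions $J\to\Real$.
\end{itemize}
In both cases $G(t,s)$ maps states to states. A \emph{family} $h$ consists of functions $h_i(t,\cdot)\in\cC$, $1\leq i\leq n$, depending $T$-periodically on $t\in\Real$. We put $H_t(u)=\sum_i\int_\Omega h_i(t,u_i(x))\D x$, and consider, for $s<t$ and a state $u$, the inequality
\begin{equation}\label{star}
H_t(G(t,s)u)\leq H_s(u).
\end{equation}

\begin{lemma}\label{lem:finite}
Assume that {\rm(U)} or {\rm(L)} holds. For any finite set of triples $(s,t,u)$, some family satisfies \eqref{star} strictly for each of them.
\end{lemma}

\begin{proof}
Choose $0=t_0<\cdots<t_K=T$ containing all the given times modulo $T$. Let $G_k=G(t_{k+1},t_k)$, with $k$ read modulo $K$. By including the intermediate states, we reduce the problem to
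\begin{equation}\label{onestep}
H_{t_{k+1}}(G_ku)<H_{t_k}(u),\quad\forall k,\ u\in Z_0,
\end{equation}
for a finite set $Z_0$ of states. In case (U), fix $\rho>1$ with $\sup_{\cA_1}r(U_a(T,0))<\rho^{-K}$. In case (L), fix $\rho\in(0,1)$ with $\inf_{\cA_1}r(U_a(T,0))>\rho^{-K}$.

{\it Step 1. Discretization.} Let $\cP$ be a partition on whose cells all $u\in Z_0$ and all $G_k$ have small oscillation. Put
$$
\hat u=E_\cP u,\qquad\hat u^k=\rho E_\cP G_k\hat u.
$$
Then $\hat u\neq0$, and $\rho^{-1}\hat u^k$ is uniformly close to $G_ku$. If the oscillations are small enough, then
\begin{equation}\label{disc}
\int h(\hat u_i)\leq\int h(u_i),\qquad\int h((G_ku)_i)\leq\int h(\hat u_i^k),\qquad\forall h\in\cC.
\end{equation}
The first inequality is \eqref{jensen}. In case (L), the second follows from $\hat u^k\leq G_ku$. In case (U), let $f=|(G_ku)_i|$ and $g=|\hat u_i^k|$. If $f=0$, there is nothing to prove. Otherwise $f\leq\rho^{-1}g+(1-\rho^{-1})\int g$ once the oscillations are small, and convexity and Jensen's inequality give $\int h(f)\leq\int h(g)$.

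{\it Step 2. Separation.} Suppose that no family satisfies \eqref{onestep}. By \eqref{disc}, the convex cone of all vectors $\big(H_{t_{k+1}}(\hat u^k)-H_{t_k}(\hat u)\big)_{k,u}$ misses the open negative orthant. A separating hyperplane gives numbers $\pi_{k,u}\geq0$, not all zero, whose scalar product with each such vector is nonnegative. Taking all but one of the functions $h_i(t_k,\cdot)$ equal to zero, we obtain
\begin{equation}\label{sep}
\sum_u\pi_{k+1,u}\int h(\hat u_i)\leq\sum_u\pi_{k,u}\int h(\hat u_i^k),\quad\forall i,\ k,\ h\in\cC.
\end{equation}

In case (L), the choices $h=\pm1$ show that $\sum_u\pi_{k,u}$ is independent of $k$, and we scale it to one. In case (U), we scale so that all these sums are at most $1/2$. We then add to the list $Z_0$ each $-u$, with the same coefficients as $u$, and the zero function, with coefficients that bring the sums to one. Both sides of \eqref{sep} now depend only on the even part of $h$ and agree on constants. So in case (U), \eqref{sep} holds for all convex $h$.

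{\it Step 3. A periodic orbit.} By Lemma \ref{lem:DWW}, for each $k$ we can divide every cell $A$ of $\cP$ into sets $A_{k,u}$ with
$$
|A_{k,u}|=\pi_{k,u}|A|,\qquad\int_{A_{k,u}}G_k\D x=\pi_{k,u}\int_AG_k\D x.
$$
Let $\cP_k$ be the resulting partition, and define $z^k=\hat u$ on $A_{k,u}$. Then $\rho E_{\cP_k}G_kz^k=\hat u^k$ on $A_{k,u}$, and \eqref{sep} reads
$$
\int h(z_i^{k+1})\leq\int h\big((\rho E_{\cP_k}G_kz^k)_i\big).
$$
Lemma \ref{lem:order}, applied to each component, gives operators $P_k$ as in Proposition \ref{prop:pulse} such that $\rho P_{k+1}G_kz^k=z^{k+1}$ in case (U), and $\rho P_{k+1}G_kz^k\leq z^{k+1}$ in case (L).

Let $W=P_0G_{K-1}P_{K-1}\cdots P_1G_0$. In case (U), $Wz^0=\rho^{-K}z^0$, and $z^0\neq0$ because some $z^k$ is nonzero. Thus $r(W)\geq\rho^{-K}$. In case (L), $Wz^0\leq\rho^{-K}z^0$ with $z^0\in Z_+$. As $W$ is positive and its finite-dimensional range consists of bounded functions, $r(W)\leq\rho^{-K}$. But $r(W)=r(G_{K-1}P_{K-1}\cdots G_0P_0)$ is a limit of numbers $r(U_a(T,0))$, $a\in\cA_1$, by Proposition \ref{prop:pulse}. In either case this contradicts the choice of $\rho$.
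\end{proof}

To pass to all triples we need a normalization. Fix $b>1$ with $G_x(t,s)\one\leq b\one$ whenever $0\leq t-s\leq T$, and write $\phi_t(r)=H_t(r\one)$. In case (U), a family is \emph{normalized} if $\phi_0(1)=1$. In case (L), it is normalized if
$$
\phi_0(1)=1,\qquad\phi_0(b)=0,\qquad h_i(t,b)=\phi_t(b)/n\quad\text{for all }i,t.
$$
If $\phi_0(1)>0$ in case (U), or $\phi_0(1)>\phi_0(b)$ in case (L), we obtain a normalized family $\mathcal Nh$ by setting, respectively,
$$
\mathcal Nh=\frac h{\phi_0(1)},\qquad
(\mathcal Nh)_i(t,r)=\frac{h_i(t,r)-h_i(t,b)+(\phi_t(b)-\phi_0(b))/n}{\phi_0(1)-\phi_0(b)}.
$$
This changes $H_t$ by a positive factor and an additive constant, both independent of $t$, so it preserves \eqref{star}. Note that $\mathcal Nh$ is defined whenever \eqref{star} is strict for the triple $(0,T,\one)$.

Let us say that the \emph{extreme case} occurs if $0$ is an upper rate of order $\infty$ in case (U), or a lower rate of order $-\infty$ in case (L). It is the only obstruction to compactness.

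\begin{lemma}\label{lem:compact}
Assume that {\rm(U)} or {\rm(L)} holds and that the extreme case does not occur. Let $(h^\alpha)$ be a net of normalized families such that each inequality \eqref{star} holds eventually. Then a subnet converges pointwise to a normalized family that satisfies \eqref{star} for all triples.
\end{lemma}

\begin{proof}
By Tychonoff's theorem, we may assume that $h^\alpha\to h$ pointwise in $[-\infty,\infty]$. If $h$ is finite, then convexity makes the convergence locally uniform in $r\in J$ for each $t$, and \eqref{star} passes to the limit. So we need only prove finiteness. Let $J_i(t)$ be the closure in $\Real$ of $\{r\in J:h_i(t,r)<\infty\}$, and let $B(t)=\prod_iJ_i(t)$.

{\it Claim 1.} The limit $h$ does not take the value $-\infty$. In case (U), each $J_i(t)$ is a symmetric interval and $J_i(0)\supset[-1,1]$. In case (L), $J_i(t)=[w_i(t),\infty)$ with $0\leq w_i(t)\leq b$.

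In case (U) this follows from $h\geq0$ and $\phi_0(1)=1$. In case (L), convexity and the normalization give $-r/(b-1)\leq\phi_0^\alpha(r)\leq1$ for $r\geq1$. For $0<t<T$, the triples $(t,T,r\one)$ and $(0,t,r\one/b)$ eventually give
$$
\phi_0^\alpha(br)\leq\phi_t^\alpha(r)\leq\phi_0^\alpha(r/b).
$$
Hence $\phi_t^\alpha(r)$ is eventually bounded for fixed $t$ and $r\geq b$. So is $h_i^\alpha(t,r)$, because
$$
0\leq\phi_t^\alpha(b)/n-h_i^\alpha(t,r)\leq\phi_t^\alpha(b)-\phi_t^\alpha(r).
$$
The claim now follows from monotonicity in $r$.

{\it Claim 2.} $G_x(t,s)B(s)\subset B(t)$ for all $s<t$ and $x\in\oOmega$.

By density it suffices to consider a constant state $v$ with all $h_j(s,v_j)$ finite. Suppose that $(G_x(t,s)v)_i\notin J_i(t)$. By continuity in $x$, there are $r\in J\setminus J_i(t)$ and a set of points $y$ of positive measure on which $h_i^\alpha(t,(G_y(t,s)v)_i)\geq h_i^\alpha(t,r)\to\infty$. All other contributions to $H_t^\alpha(G(t,s)v)$ are eventually bounded below, by Claim 1 and the boundedness of $G(t,s)v$. Thus $H_t^\alpha(G(t,s)v)\to\infty$, while $H_s^\alpha(v)$ has a finite limit. This contradicts \eqref{star}.

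Suppose now that $h$ takes the value $\infty$. In case (U), each $B(t)$ is a neighborhood of zero, by the two claims and the invertibility of $G_x$. Put $w_i(t)=1/\sup J_i(t)\in[0,\infty)$. Then in both cases $w\not\equiv0$. By Claim 2, $w(s)=0$ would imply $w(t)=0$ for all $t>s$, so periodicity gives $w(t)\neq0$ for every $t$. Claim 2 now says precisely that the means of order $\infty$, respectively $-\infty$, with weights $w(t)$ realize the rate $0$. This is the extreme case, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hom}
The number $0$ is an upper rate in case {\rm(U)} and a lower rate in case {\rm(L)}.
\end{lemma}

\begin{proof}
We may assume that the extreme case does not occur. Let $\cK$ be the convex set of normalized families satisfying \eqref{star} for all triples, with the topology of pointwise convergence. It is compact by Lemma \ref{lem:compact}. It is also nonempty: apply Lemma \ref{lem:finite} to each finite set of triples containing $(0,T,\one)$, normalize, and apply Lemma \ref{lem:compact} to the resulting net.

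Let $\theta=2$ in case (U) and $\theta=1/b$ in case (L). For $h\in\cK$, the family $h^\theta_i(t,r)=h_i(t,\theta r)$ satisfies \eqref{star}, since $G$ is linear. By convexity, $\phi_0(2)>0$ in case (U) and $\phi_0(1/b)>\phi_0(1)$ in case (L). Therefore $h\mapsto\mathcal Nh^\theta$ is a well-defined continuous map of $\cK$ into itself. The Schauder--Tychonoff theorem gives a fixed point $h$, and so
$$
h_i(t,\theta r)=\theta^ph_i(t,r)+c_i(t)
$$
for some $p\in\Real$, with $c_i=0$ in case (U). Define
$$
g_i(t,r)=\int_0^1\theta^{-p\sigma}h_i(t,\theta^\sigma r)\D\sigma.
$$
This family satisfies \eqref{star}. Some $g_i(0,\cdot)$ is nonconstant, since some $h_i(0,\cdot)$ is monotone and nonconstant on $(0,\infty)$. For $r>0$,
$$
g_i(t,r)=\frac{r^p}{\ln\theta}\int_r^{\theta r}\frac{h_i(t,s)}{s^{p+1}}\D s,\quad\text{whence}\quad r\,\partial_rg_i=pg_i+\frac{\theta^{-p}c_i(t)}{\ln\theta}.
$$
We solve this equation. In case (U), $g_i=w_i(t)|r|^p$. In case (L), up to terms independent of $r$, $g_i=-w_i(t)r^p/p$ if $p\neq0$ and $g_i=-w_i(t)\ln r$ if $p=0$. Here $w(0)\neq0$. Since $g_i(t,\cdot)\in\cC$, we have $w\geq0$, with $p\geq1$ in case (U) and $p\leq1$ in case (L).

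If $p\neq0$, replace $u$ by $ru$ in \eqref{star} and let $r^p\to\infty$. This removes the terms independent of $r$, and shows that $\sum_iw_i(t)\int|(G(t,s)u)_i|^p$ is monotone in $t\geq s$. It is positive at the multiples of $T$, so $w(t)\neq0$ for all $t$. Taking the power $1/p$ gives the inequality of Definition \ref{def:rate}. If $p=0$, the same substitution with $r\to0$ and $r\to\infty$ shows that $\sum_iw_i(t)$ is a positive constant. We divide \eqref{star} by it and exponentiate.
\end{proof}

We can now identify the extreme values of the growth bound.

\begin{theorem}\label{thm:eig}
Let $N\geq2$.
\begin{itemize}
\item[\rm(i)] If {\rm(C)} holds, then $\sup_\cA\Lambda(a)=\sup_{\cA_1}\Lambda(a)=\Lambda^+(M)$, and this number is given by \eqref{main}.
\item[\rm(ii)] If {\rm(M)} holds, then $\inf_\cA\Lambda(a)=\inf_{\cA_1}\Lambda(a)=\Lambda^-(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
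If $\lambda>\sup_{\cA_1}\Lambda(a)$, then $M-\lambda I$ satisfies (U), and $\lambda$ is an upper rate of $M$ by Lemma \ref{lem:hom}. Hence $\Lambda^+(M)\leq\sup_{\cA_1}\Lambda(a)$, and (i) follows from Lemmas \ref{lem:formula} and \ref{lem:easy}. Under (M), every $\lambda<\inf_{\cA_1}\Lambda(a)$ is likewise a lower rate, and Lemma \ref{lem:easy} gives (ii).
\end{proof}

If (C) fails, a permutation makes $M$ block triangular with fully coupled diagonal blocks. Then $\Lambda(a)$ is the largest of the growth bounds of the blocks, so $\sup\Lambda(a)$ is the largest of their numbers $\Lambda^+$.

The restriction on the dimension cannot be dropped. Let $\Omega=(0,1)$, $n=1$ and $T=2$. Choose a smooth $m\leq0$ with $\max_xm(x,t)=0$ for all $t$, and with $m=-4$ on $[\frac1{10},1]\times[0,\frac12]$ and on $[0,\frac9{10}]\times[1,\frac32]$. Then \eqref{main} equals zero. For smooth $a$, the operator $S_a(t,s)$ preserves mass and, in one dimension, monotonicity. Hence $S_a(t,s)1_{[0,1/10]}\leq1/9$ on $[\frac9{10},1]$. In the Feynman--Kac formula for $U_a(2,0)1$, let $\tau_1$ be the time spent in $[0,\frac1{10}]$ during $[0,\frac12]$, and $\tau_2$ the time spent in $[\frac9{10},1]$ during $[1,\frac32]$. The Markov property gives $\bE\,\tau_1\tau_2\leq1/36$, so the probability that both exceed $1/4$ is at most $4/9$. Therefore $U_a(2,0)1\leq4/9+e^{-1}<1$. With Lemma \ref{lem:cont}, this gives $\sup_\cA\Lambda(a)<0$.

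\section{Autonomous systems}\label{sec:aut}

In this section $M=M(x)$. We show that both the weights and the diffusion coefficients can be taken independent of time. For a weight $w$, let
$$
Q_{p,w}(x,v)=\frac{\sum_iw_i|v_i|^{p-2}v_i\,(M(x)v)_i}{\sum_iw_i|v_i|^p}.
$$

\begin{lemma}\label{lem:aut}
Let $M=M(x)$. Under {\rm(C)} and {\rm(M)}, respectively,
\begin{align}
\Lambda^+(M)&=\inf_{1<p<\infty,\ w\gg0}\ \max_{x\in\oOmega,\ v\neq0}Q_{p,w}(x,v),\label{autplus}\\
\Lambda^-(M)&=\max\Big\{\sup_w\int_\Omega\inf_{v\gg0}Q_{0,w}(x,v)\D x,\ \ \sup_{0\neq p\leq1,\ w}\ \inf_{x\in\oOmega,\ v\gg0}Q_{p,w}(x,v)\Big\}.\label{autminus}
\end{align}
\end{lemma}

\begin{proof}
For a fixed mean of finite order, the logarithmic derivative of $\fm(e^{tM}u)$ at $t=0$ is an average of $Q_{p,w}(x,u(x))$ over $\Omega$, and it is the uniform average if $p=0$. So, for fixed $p$ and $w$, the quantities on the right are rates.

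Conversely, let $0$ be a rate of finite order $p$. In the upper case we may assume that $1<p<\infty$, by Lemma \ref{lem:formula}. Let $\varphi(r)=|r|^p/p$, or $\ln r$ if $p=0$, and let $\tau=T/K$. Apply $\varphi$ to the inequalities of Definition \ref{def:rate} on the intervals $[k\tau,(k+1)\tau]$, with the same $u$, and add them over a period. With $w^K=\sum_{k<K}w(k\tau)$, we find that
$$
\sum_iw_i^K\int_\Omega\big[\varphi((e^{\tau M}u)_i)-\varphi(u_i)\big]\D x
$$
is nonpositive in the upper case and nonnegative in the lower case. Divide by $\tau|w^K|_1$, and let $w$ be a limit point of $w^K/|w^K|_1$. Then $\sum_iw_i\int\varphi'(u_i)(Mu)_i$ has the same sign for all $u$. Thus the constant weight $w$ realizes the rate $0$.

In the upper case, $w\gg0$ by Lemma \ref{lem:formula}, and $u=v1_B$ with small balls $B$ gives $Q_{p,w}\leq0$. In the lower case with $p\neq0$, take $u=rv$ on $B$ and $u=\one$ elsewhere. Letting $r^p\to\infty$ and then shrinking $B$ gives $Q_{p,w}\geq0$. If $p=0$, the infimum over simple functions $u$ gives $\int\inf_vQ_{0,w}\D x\geq0$.

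It remains to consider a lower rate $0$ of order $-\infty$. Then $e^{\tau M(x)}w(t)\geq w(t+\tau)$, and the same summation gives a weight $z$ with $M(x)z\geq0$ for all $x$. For $p<0$, put $w_i=z_i^{-p}$. For indices in the support of $z$, let $y_i=v_i/z_i$ and $k_{ij}=m_{ij}z_j/z_i$. The row sums of $(k_{ij})$ are nonnegative and $\varphi$ is concave, so the numerator of $Q_{p,w}$ is at least
$$
\sum_{i\neq j}k_{ij}y_i^{p-1}(y_j-y_i)\geq\frac1p\sum_{i\neq j}k_{ij}(y_j^p-y_i^p)\geq-\frac C{|p|}\sum_iy_i^p.
$$
Hence $Q_{p,w}\geq-C/|p|$, and we let $p\to-\infty$.
\end{proof}

To replace a periodic solution by a stationary one, we regard its values as a random vector. Let $\bP$ and $\bE$ refer to the uniform distribution of $(x,t,\vartheta)$ on $\Omega\times[0,T]\times[0,2\pi]$, and write $\bE[f;A]=\bE[f1_A]$.

\begin{lemma}\label{lem:freeze}
Let $M=M(x)$ and $\kappa\in\Real$. Let $y$ and $f$ be bounded random vectors, $y$ having finitely many values, such that
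\begin{equation}\label{flux}
\bE f_i=0,\qquad\bE[f_i;y_i>s]\geq0,\qquad\forall i,\ s\in\Real.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $y\neq0$ and $f=(M-\kappa I)y$, then $\sup_{\cA_0}\Lambda(a)\geq\kappa$.
\item[\rm(ii)] If {\rm(M)} holds, $y\gg0$ and $f\geq(M-\kappa I)y$, then $\inf_{\cA_0}\Lambda(a)\leq\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:DWW} with $\pi_v(x)=\bP(y=v\mid x)$. It gives a simple function $\bar y$ on $\Omega$ such that, for every $v$,
$$
|\{\bar y=v\}|=\bP(y=v),\qquad\int_{\{\bar y=v\}}M\D x=\bE[M;y=v].
$$
For each $i$, let $s_1<\cdots<s_m$ be the essential values of $\bar y_i$, and $\cP_i$ the partition into the sets $\{\bar y_i=s_l\}$. Let $L_i$ be the chain operator with $c_l=\bE[f_i;y_i>s_l]/(s_{l+1}-s_l)\geq0$. Testing with the indicator of a cell and using $\bE f_i=0$, we get
$$
L_i\bar y_i=\bE[f_i\mid y_i=s_l]\quad\text{on }\{\bar y_i=s_l\}.
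$$
Let $E=\diag(E_{\cP_i})$, and consider $B=-\diag(L_i)+EM$ on the finite-dimensional space $EX$. In (i), $B\bar y=\kappa\bar y$, so $r(e^{TB})\geq e^{T\kappa}$. In (ii), $B$ is a cooperative matrix in the basis of indicators and $B\bar y\leq\kappa\bar y$, so $r(e^{TB})\leq e^{T\kappa}$. By Lemma \ref{lem:chain} and dominated convergence in the Dyson series, $e^{TB}E$ is a norm limit of operators $U_a(T,0)$ with scalar time-independent $a$. By Lemma \ref{lem:cont} we may take $a\in\cA_0$.
\end{proof}

\begin{theorem}\label{thm:aut}
Let $N\geq2$ and $M=M(x)$. Under {\rm(C)}, $\sup_{\cA_0}\Lambda(a)=\sup_\cA\Lambda(a)$ is given by \eqref{autplus}. Under {\rm(M)}, $\inf_{\cA_0}\Lambda(a)=\inf_\cA\Lambda(a)$ is given by \eqref{autminus}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:eig}, Lemma \ref{lem:aut} and a shift of $M$, it suffices to prove the following: if $\Lambda(a)=0$ for some $a\in\cA_1$, and $\eta>0$, then $\sup_{\cA_0}\Lambda\geq-\eta$ and, under (M), $\inf_{\cA_0}\Lambda\leq\eta$.

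{\it The supremum.} There is a bounded complex solution $z\neq0$ of \eqref{sys} with $z(\cdot,T)=\zeta z(\cdot,0)$ and $|\zeta|=1$. Let $\xi=\mathrm{Re}(e^{\mathrm i\vartheta}z(x,t))$. Then $(x,\xi)$ and $(x,-\xi)$ have the same distribution. For smooth convex $h$,
$$
\frac{\mathrm d}{\mathrm dt}\int_\Omega h(\xi_i)\D x\leq\int_\Omega h'(\xi_i)(M\xi)_i\D x.
$$
The left side has zero average over $(t,\vartheta)$. Letting $h'$ approximate $1_{[s,\infty)}$, we obtain $\bE[(M\xi)_i;\xi_i\geq s]\geq0$ for all $s$.

Let $y_i$ be $\xi_i$ rounded toward zero to a multiple of $\delta$, and let $f=(M+\eta I)y$. There is $c>0$ with $\bE[\xi_i;\xi_i\geq s]\geq c\,\bP(\xi_i\geq s)$ for all $i$ and $s>0$, since $\bE[\xi_i\mid\xi_i\geq s]\geq\bE[\xi_i\mid\xi_i>0]$ whenever the left side is defined. If $s$ is a positive multiple of $\delta$, then $\{y_i\geq s\}=\{\xi_i\geq s\}$, and
$$
\bE[f_i;y_i\geq s]\geq(\eta c-C\delta)\,\bP(\xi_i\geq s)\geq0
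$$
for small $\delta$. By symmetry, $\bE[f_i;|y_i|<s]=0$ for every $s$. These facts give \eqref{flux}. As $y\neq0$ for small $\delta$, Lemma \ref{lem:freeze}(i) applies with $\kappa=-\eta$.

{\it The infimum.} Let $\xi=\int_{-\infty}^te^{-\eta(t-s)}U_a(t,s)\one\D s$. It is bounded, positive and periodic, and solves $\partial_t\xi_i=\nabla\cdot(a_i\nabla\xi_i)+f_i$ with $f=(M-\eta I)\xi+\one$. Integration gives $\bE f_i=0$, and the argument above gives $\bE[f_i;\xi_i>s]\geq0$. Let $y_i$ be $\xi_i$ rounded up to a multiple of $\delta$. Then \eqref{flux} holds, and $f\geq(M-\eta I)y$ for small $\delta$. Lemma \ref{lem:freeze}(ii) applies with $\kappa=\eta$.
\end{proof}

\section{The basic reproduction ratio}\label{sec:R0}

Let $F(x,t)$ and $V(x,t)$ be continuous $T$-periodic matrices, describing new infections and transitions, respectively. We assume that
\begin{itemize}
\item[(F)] $F$ is nonnegative.
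\item[(V)] $-V$ is cooperative, and $\Lambda(a,-V)<0$ for all $a\in\cA$.
\end{itemize}
The last condition holds, for example, if the column sums of $V$ are positive, since the total mass then decays exponentially. Let $\Phi_a$ be the evolution family of \eqref{sys} with $M=-V$. Then $\R(a)$ is the spectral radius of the operator
$$
u\mapsto\int_0^\infty\Phi_a(t,t-s)F(\cdot,t-s)u(t-s)\D s
$$
on the space of continuous $T$-periodic $X$-valued functions. Put $M_R=R^{-1}F-V$. By \cite[Corollary 2.1]{ZZ} (see also \cite{Th}),
\begin{equation}\label{sign}
\R(a)-R\ \text{ has the sign of }\ \Lambda(a,M_R),\quad\forall R>0.
\end{equation}
For coefficients as regular as in \cite{ZZ}, the period maps on $X$ and on $C(\oOmega,\Real^n)$ have the same nonzero eigenvalues. By \eqref{sign}, $\R(a)$ is then the ratio studied there. Define
$$
\R^+=\inf\{R>0:\Lambda^+(M_R)\leq0\},\qquad\R^-=\sup\{R>0:\Lambda^-(M_R)\geq0\},
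$$
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. These numbers depend only on the reaction terms. The following is our main result.

\begin{theorem}\label{thm:R0}
Let $N\geq2$. Assume that {\rm(F)} and {\rm(V)} hold and that $F-V$ is fully coupled.
\begin{itemize}
\item[\rm(i)] $\sup_\cA\R(a)=\R^+$ and $\inf_\cA\R(a)=\R^-$.
\item[\rm(ii)] Every $R\in(\R^-,\R^+)$ equals $\R(a)$ for some $a\in\cA_1$, and for some $a\in\cA_0$ if $F$ and $V$ are independent of $t$.
\item[\rm(iii)] $\R(a)\leq1$ for all $a\in\cA$ if and only if $\Lambda^+(F-V)\leq0$, and $\R(a)\geq1$ for all $a\in\cA$ if and only if $\Lambda^-(F-V)\geq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $M_R$ satisfies (M) and (C). Let $\cA'$ be $\cA$ or $\cA_1$, or $\cA_0$ in the autonomous case. By \eqref{sign} and Theorems \ref{thm:eig} and \ref{thm:aut},
$$
\sup_{\cA'}\R\leq R\iff\Lambda^+(M_R)\leq0,\qquad\inf_{\cA'}\R\geq R\iff\Lambda^-(M_R)\geq0.
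$$
This proves (iii), and also (i) for each of the classes $\cA'$. If $\R^-<R<\R^+$, there are thus $a,a'\in\cA'$ with $\Lambda(a,M_R)<0<\Lambda(a',M_R)$. The class $\cA'$ is convex, and $\Lambda(\cdot,M_R)$ is continuous on the segment from $a$ to $a'$ by Lemma \ref{lem:cont}. At a zero on this segment, $\R=R$.
\end{proof}

If $F-V$ is not fully coupled, $\R(a)$ is the largest of the ratios of the diagonal blocks. The blocks involve disjoint sets of coefficients $a_i$, so each end point of the range is the largest of the corresponding end points for the blocks.

\section{Applications}\label{sec:app}

We first consider the infected compartments of an autonomous vector-host model,
$$
\begin{cases}
\partial_tu_1=\nabla\cdot(a_1\nabla u_1)-\gamma_1(x)u_1+\beta_1(x)u_2,\\
\partial_tu_2=\nabla\cdot(a_2\nabla u_2)-\gamma_2(x)u_2+\beta_2(x)u_1,
\end{cases}
$$
with no-flux boundary conditions. Here $u_1$ and $u_2$ are the densities of infected hosts and vectors. The loss rates $\gamma_i>0$ form $V$, and the transmission rates $\beta_i\geq0$, $\beta_i\not\equiv0$, form $F$. This is the linearization of the Zika model in \cite{MWW,ZZ}. We regard the disease-free vector density, which enters $\beta_2$ and $\gamma_2$, as given; it is independent of the diffusion if the carrying capacity of the vectors is constant. The local ratio is $R_0(x)=(\beta_1\beta_2/(\gamma_1\gamma_2))^{1/2}$. The limits for small and large diffusion are $\max_xR_0(x)$ and $(\int\beta_1\int\beta_2)^{1/2}(\int\gamma_1\int\gamma_2)^{-1/2}$.

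\begin{proposition}
For the vector-host model with $N\geq2$,
\begin{equation}\label{vhplus}
\R^+=\inf_{0<\theta<1,\ c>0}\ \sup_{x\in\oOmega,\ s>0}\frac{c\,\beta_1(x)s^\theta+c^{-1}\beta_2(x)s^{1-\theta}}{\gamma_1(x)+\gamma_2(x)s}.
\end{equation}
If $\gamma_1/\gamma_2$ is constant, then
\begin{equation}\label{vhminus}
\R^-=\frac{\int_\Omega\sqrt{\beta_1\beta_2}\D x}{\big(\int_\Omega\gamma_1\D x\int_\Omega\gamma_2\D x\big)^{1/2}}.
\end{equation}
\end{proposition}

\begin{proof}
By cooperativity, the maximum in \eqref{autplus} is the supremum over $v\gg0$. Put $\theta=1/p$, $c=(w_1/w_2)^\theta$ and $s=w_2v_2^p/(w_1v_1^p)$, and let $g$ be the quotient in \eqref{vhplus}. For the matrix $M_R$,
$$
Q_{p,w}=\frac{\gamma_1+\gamma_2s}{1+s}\Big(\frac gR-1\Big).
$$
The first factor lies between two positive constants, which proves \eqref{vhplus}.

Let $R_*$ be the right side of \eqref{vhminus}. For $w_1+w_2=1$,
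$$
\int_\Omega\inf_{v\gg0}Q_{0,w}\D x=\frac{2\sqrt{w_1w_2}}R\int_\Omega\sqrt{\beta_1\beta_2}-w_1\int_\Omega\gamma_1-w_2\int_\Omega\gamma_2.
$$
The maximum of this over $w$ is nonnegative exactly when $R\leq R_*$. If $\gamma_1/\gamma_2$ is constant, $R_*$ is a weighted average of $R_0(x)$. For $R>R_*$ there is then a point $x$ with $R_0(x)<R$, and hence $v\gg0$ and $\epsilon>0$ with $M_R(x)v\leq-\epsilon v$. So the second term in \eqref{autminus} is also negative.
\end{proof}

The value \eqref{vhminus} lies strictly below both limits unless $R_0(x)$ is constant or $\beta_1$ and $\beta_2$ are proportional. Formula \eqref{vhplus} shows that every order $p$ occurs as the optimal one. Let $\beta_1$ and $\beta_2$ have disjoint supports and maxima equal to one, so that $R_0(x)\equiv0$. Suppose that $(\gamma_1,\gamma_2)$ equals a constant pair $(A,B)$ on the first support and $(B,A)$ on the second. For fixed $\theta$, optimizing over $s$ and $c$ gives $(\theta/B)^\theta((1-\theta)/A)^{1-\theta}$. Hence $\R^+=1/(A+B)$, and the only optimal order is $p=1+A/B$.

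Finally, let $M$ be the Jacobian matrix of a reaction system at a stable equilibrium, and assume (C). Since $\max_vQ_{p,w}=\mu_p(DMD^{-1})$ with $D=\diag(w_i^{1/p})$, Theorem \ref{thm:aut} gives the following converse of the criterion in \cite{AS}.

\begin{proposition}\label{prop:turing}
Let $N\geq2$, and let $M$ be a constant matrix satisfying {\rm(C)}. Exactly one of the following holds:
\begin{itemize}
\item[\rm(i)] $\mu_p(DMD^{-1})\leq0$ for some $p\in[1,\infty]$ and some positive diagonal matrix $D$.
\item[\rm(ii)] $\Lambda(a)>0$ for some smooth positive diffusivities $a_1(x),\dots,a_n(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
If (i) holds, $0$ is an upper rate and Lemma \ref{lem:easy} excludes (ii). If (ii) fails, Theorem \ref{thm:aut} gives $p_k$ and positive diagonal matrices $D_k$, with largest entry one, such that $|D_ke^{tM}v|_{p_k}\leq e^{t/k}|D_kv|_{p_k}$ for $t\geq0$. Along a subsequence, $p_k\to p\in[1,\infty]$ and $D_k\to D\neq0$, so that $|De^{tM}v|_p\leq|Dv|_p$. By Lemma \ref{lem:formula}, $D$ is positive, and (i) follows.
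\end{proof}

Alternative (ii) can hold when no constant diffusion rates cause instability. Take
$$
M=\begin{pmatrix}0&-1&-2\\1&-1&-1\\1&1&0\end{pmatrix}.
$$
For $k_1,k_3\geq0$ and $k_2\geq1$, the characteristic polynomial of $M-\diag(k_1,k_2-1,k_3)$ is $\lambda^3+c_1\lambda^2+c_2\lambda+c_3$, where
$$
c_1=k_1+k_2+k_3,\quad c_2=k_1k_2+k_2k_3+k_1k_3+4,\quad c_3=k_1k_2k_3+k_1+2k_2+k_3+1.
$$
Since $c_1c_2-c_3\geq2k_2-1>0$, the Routh--Hurwitz criterion gives stability for all constant rates.

Suppose that (i) holds, and let $(b_{ij})=DMD^{-1}$. As $b_{11}=0$ and the first row and column are nonzero, $p\neq1,\infty$. For $i\in\{1,3\}$ and $j\neq i$, the vector $e_i+\tau e_j$ gives
$$
b_{ij}\tau+b_{ji}|\tau|^{p-2}\tau+b_{jj}|\tau|^p\leq0.
$$
Letting $\tau\to0$ from both sides forces $p=2$ and $b_{ij}=-b_{ji}$. Thus $d_1=d_2=d_3$ and $d_3^2=2d_1^2$, which is impossible. Therefore, on every smooth bounded domain of dimension at least two, this equilibrium is stable for all constant diffusion rates and unstable for suitable smooth diffusivities $a_i(x)$.

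\end{document}
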